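\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\stm}[1]{\par\medskip\noindent{\bf #1}\quad}
\newcommand{\pf}{\par\smallskip\noindent{\it Proof}\quad}
\newcommand{\fin}{\hfill$\Box$\par\medskip}

\begin{document}
\title{\bf Piecewise linear approximation for the dynamical $\Phi^4_3$ model:
a short proof by a backward exponential transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}
We give a short proof of the theorem of R.~Zhu and X.~Zhu that the renormalised
piecewise linear approximations of the dynamical $\Phi^4_3$ model on $\T^3$ converge
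to Hairer's solution. We multiply the equation by an exponential built from the
\emph{backward} heat equation. This removes the singular potential and leaves the
rough drift in divergence form, so that the solution can be found by Picard iteration
in a H\"older space. The logarithmic divergence cancels exactly under Gaussian
integration by parts. The proof needs no regularity structure, no paraproduct
decomposition and no commutator estimate.

\smallskip
\noindent{\footnotesize{\bf Mathematics Subject Classification}: 60H15, 60H17, 60H07}

\noindent{\footnotesize{\bf Keywords}: Wong--Zakai approximation, space-time white
noise, renormalisation, Skorokhod integral}

\section{Introduction}

This paper concerns Wong--Zakai approximations of the dynamical $\Phi^4_3$ model
\[
\partial_t\Phi=\Delta\Phi-\Phi^3+\xi,\qquad \Phi(0)=u_0, \tag{1.1}
\]
where $\xi$ is white noise on $\R\times\T^3$. Throughout, $\eta\in(-\frac23,-\frac12)$
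is fixed and $u_0$ belongs to the H\"older--Besov space $\cC^\eta(\T^3)$.

In two dimensions, subtracting the solution of the linear equation makes (1.1)
tractable [DD03]. In three dimensions the equation was first solved by Hairer [Hai14]
with regularity structures, and then by Catellier and Chouk [CC18] with the
paracontrolled calculus of [GIP15]. Let $\rho$ be smooth and compactly supported with
integral one, and put $\rho_\eps(t,x)=\eps^{-5}\rho(\eps^{-2}t,\eps^{-1}x)$ and
$\xi_\eps=\rho_\eps*\xi$. Let $\Phi_\eps$ solve (1.1) with $\xi$ replaced by
$\xi_\eps$ and with a term $C_\eps\Phi_\eps$ added. By [Hai14, Theorem 1.15,
Proposition 9.8, Section 10.5] there are constants $C_\eps$, a process $\Phi$ defined up
to an explosion time $\tau$, and finite random times $\tau_L\uparrow\tau$, such that
$\Phi$ is bounded in $\cC^\eta$ on $[0,\tau_L]$ and
\[
\sup_{t\le\tau_L}\|\Phi_\eps(t)-\Phi(t)\|_\eta\to0\quad\text{in probability}. \tag{1.2}
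\]
The constants have the form
\[
C_\eps=3\Lambda_\eps(0)-18\int K\Lambda_\eps^2\,dz+O(1). \tag{1.3}
\]
Here $K$ is the spatial periodisation of a compactly supported kernel which equals the
heat kernel near the origin and is smooth elsewhere, and $\Lambda_\eps$ is the
covariance function of $K*\xi_\eps$. We use (1.2) and (1.3) only to recognise our
limit as $\Phi$.

Following Wong and Zakai [WZ65], one may also interpolate the primitive of the noise
linearly on a time grid of mesh $\vt$. This amounts to replacing $\xi_\eps$ by
\[
\xi_{\eps,\vt}(t)=(\Pi_\vt\xi_\eps)(t):=\frac1\vt\int_{i\vt}^{(i+1)\vt}\xi_\eps(s)\,ds,
\qquad t\in[i\vt,(i+1)\vt),\ i\in\mathbb Z,
\]
and leads to the classical equation
\[
\partial_t\Phi_{\eps,\vt}=\Delta\Phi_{\eps,\vt}+C^{(\eps,\vt)}(t)\Phi_{\eps,\vt}
-\Phi_{\eps,\vt}^3+\xi_{\eps,\vt},\qquad\Phi_{\eps,\vt}(0)=u_0. \tag{1.4}
\]
The following is the main theorem of Zhu and Zhu [ZZ15].

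\stm{Theorem 1.1} {\it Suppose that $\rho(t,x)=\rho_1(t)\rho_2(x)$. There are
continuous deterministic functions $C^{(\eps,\vt)}$ with
$\inf_tC^{(\eps,\vt)}(t)\to\infty$ such that, for every $L$,
\[
\sup_{t\le\tau_L}\|\Phi_{\eps,\vt}(t)-\Phi(t)\|_\eta\to0\quad\text{in probability}
\]
as $\eps,\vt\to0$. No relation between $\eps$ and $\vt$ is required.}

\stm{Remark 1.2} (i) We take $C^{(\eps,\vt)}=3a-9b+c$, with $a,b$ given by (3.1) and
$c$ a constant.

(ii) The proof also covers $\rho_1=\delta_0$, as in [ZZ15, Remark 1.2]. One takes
$B=\Pi_\vt$ in Section 3.1.

(iii) The rate of convergence for models in [ZZ15, Theorem 3.7] is not part of
Theorem 1.1, and we do not prove a rate.

\medskip
The proof in [ZZ15] rests on the solution theory of [Hai14]. It enlarges the regularity
structure to accommodate time-dependent counterterms, and estimates each diagram with
kernel bounds that depend on the position of the time variables relative to the grid.
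(For a general theory of renormalisation functions, in the setting of variable
coefficients, see [BSS25].) The simplest construction of $\Phi$ known to us is that of
Jagannath and Perkowski [JP23], and it is the closest work to ours. They adapt the
exponential transform of Hairer and Labb\'e [HL15], taking as exponent the solution of
a forward heat equation. This produces a drift $\nabla k\cdot\nabla v$ with $k$ of
regularity $1-$, so the unknown $v$ must have regularity above $1$. To arrange this they
make a further subtraction and build the coefficients, by paraproduct calculus, from
renormalised resonant products. The convergence of those products is quoted from
[CC18, MWX17] and would have to be proved again for $\xi_{\eps,\vt}$.

Our argument has three ingredients.
\begin{enumerate}
\item With $\cL=\partial_t-\Delta$, the Leibniz rule gives
\[
\cL(gw)=g\,\cL w+w\,(\partial_t+\Delta)g-2\nabla\cdot(w\nabla g). \tag{1.5}
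\]
We let $\log g$ solve a \emph{backward} heat equation, so that the second term cancels
the singular potential in $\cL w$. The last term then makes sense for any $w$ of
positive H\"older regularity.
\item Gaussian integration by parts writes the singular forcing as a sum of Skorokhod
integrals, and the logarithmic counterterm drops out identically. One lemma estimates all
of these integrals.
\item The approximate noise is $A\xi$, where the operators $A$ are uniformly bounded on
$L^2$ and tend strongly to the identity. They can be taken out of every Skorokhod
integral, so the time grid never enters an estimate.
\end{enumerate}
Identity (1.5) is the computation behind Doob's $h$-transform. We have not seen it
applied to (1.1) in this direction. The use of iterated Skorokhod integrals for
non-polynomial terms in $\Phi^4_3$ is due to Furlan and Gubinelli [FG19], building on
[NN10]. Exponential moments of a small second-chaos exponent were used with the
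Hairer--Labb\'e transform in [GX18].

Section 2 collects textbook facts and solves a classical PDE. In Section 3 we transform
the equation and prove Theorem 1.1. The convergence of the coefficients is proved in
Section 4, and the Appendix estimates the counterterms.

\section{Preliminaries}

We fix $\kappa=\frac1{100}$, $\beta=\frac35$ and $p=1000$.

\subsection{H\"older spaces and the heat kernel}

Let $\cC^\alpha=B^\alpha_{\infty,\infty}(\T^3)$ for $\alpha\ne0$ and $\cC^0=L^\infty$,
with norm $\|\cdot\|_\alpha$. We write $C_T\cC^\alpha=C([0,T];\cC^\alpha)$ and
$L^p_T\cC^\alpha=L^p([0,T];\cC^\alpha)$. We use the classical estimates
[BCD11, Chapter 2], [GIP15, Appendix A]
\[
\|uv\|_\alpha\lesssim\|u\|_\alpha\|v\|_\gamma\quad(\alpha<0<\alpha+\gamma),\qquad
\|e^{t\Delta}u\|_\gamma\lesssim t^{-(\gamma-\alpha)_+/2}\|u\|_\alpha\quad(0<t\le1).
\tag{2.1}
\]

For $z=(t,x)\in\R\times\T^3$ let $|x|$ be the distance from $x$ to $0$, let
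$\|z\|=|t|^{1/2}+|x|$, and put $\omega_\alpha(z)=e^{-|t|/2}\|z\|^{-\alpha}$. Then
$\omega_\alpha\in L^q$ whenever $\alpha q<5$. For a mass $\nu\ge1$, chosen in
Section 3.1, let $P\ge0$ be the fundamental solution of $\cL+\nu$ on $\R\times\T^3$,
and put $P_z=P(z-\cdot)$. The Gaussian bounds on the heat kernel and the formula
$\langle P_z,P_{z'}\rangle=\frac12\int_{|t-t'|}^\infty P(s,x-x')\,ds$ give
\begin{gather*}
P\lesssim\omega_3,\qquad|\nabla P|\lesssim\omega_4,\qquad
\langle P_z,P_{z'}\rangle\lesssim\omega_1(z-z'), \tag{2.2}\\
\int P\,dt\lesssim|x|^{-1},\qquad
\int|\nabla P|\,dt+\Big(\int P^2\,dt\Big)^{1/2}\lesssim|x|^{-2}, \tag{2.3}
\end{gather*}
uniformly in $\nu\ge1$. For $\gamma\in[0,1]$ and $\|z-\bar z\|\le1$ they also give
\[
|P(z)-P(\bar z)|\lesssim\|z-\bar z\|^\gamma
\big(\omega_{3+\gamma}(z)+\omega_{3+\gamma}(\bar z)\big). \tag{2.4}
\]
Finally, on $\T^3$,
\[
|\cdot|^{-\alpha}*|\cdot|^{-\gamma}\lesssim|\cdot|^{3-\alpha-\gamma}
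\qquad(\alpha,\gamma<3<\alpha+\gamma). \tag{2.5}
\]

\subsection{Malliavin calculus}

We view $\xi$ as an isonormal process on $H=L^2(\R\times\T^3)$. Let $D$ be the Malliavin
derivative, $D_hF=\langle DF,h\rangle$, and let $\delta^j$ be the $j$-fold Skorokhod
integral, with $\delta^0$ the identity. Let $\D^{l,r}$ be the space of random variables
with $l$ derivatives in $L^r(\Omega)$, with norm $\|\cdot\|_{l,r}$; the same notation is
used for $H^{\otimes j}$-valued variables. We need three standard facts, see
[Nua06, Propositions 1.3.2, 1.3.3, 1.5.7] and [NN10, Section 2]. Let $r>2$, let
$h,\bar h\in H$, and let $F$ belong to $\D^{l,r}$ for every $l$. Then
\begin{gather*}
\|\delta^j(u)\|_{l,r}\lesssim\|u\|_{l+j,r}\qquad
\text{for }u\in\D^{l+j,r}(H^{\otimes j}), \tag{2.6}\\
F\,\delta^j(h^{\otimes j})=\sum_{i=0}^j\binom ji
\delta^{j-i}\big((D_h^iF)\,h^{\otimes(j-i)}\big), \tag{2.7}\\
D_{\bar h}\,\delta^j(Fh^{\otimes j})=\delta^j\big((D_{\bar h}F)\,h^{\otimes j}\big)
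+j\langle\bar h,h\rangle\,\delta^{j-1}(Fh^{\otimes(j-1)}). \tag{2.8}
\end{gather*}
We also use hypercontractivity. On a finite sum of Wiener chaoses all the norms
$\|\cdot\|_{l,r}$, $r\ge2$, are equivalent, and on the second chaos
$\|F\|_{L^r}\le r\|F\|_{L^2}$ for $r\ge1$.

\subsection{A fixed point problem}

Consider the equation
\[
\cL v=f_0+f_1v+f_2v^2+\nabla\cdot(f_3v)+f_4(v-f_5)^3,\qquad v(0)=v_0\in\cC^\eta,
\tag{2.9}
\]
where $f_3$ is vector valued and, for every $T$, the coefficients $f=(f_0,\dots,f_5)$
belong to
\[
\mathcal X_T=L^p_T\cC^{-1-\kappa}\times\big(L^p_T\cC^{-1/2-\kappa}\big)^2\times
L^p_T\cC^{-\kappa}\times\big(L^\infty([0,T]\times\T^3)\big)^2.
\]
A solution on $[0,T]$ means a mild solution for which
\[
|||v|||_T:=\sup_{0<t\le T}\ \max_{\gamma\in\{\eta,0,\beta\}}
t^{(\gamma-\eta)/2}\|v(t)\|_\gamma<\infty.
\]

\stm{Proposition 2.1} {\it Equation (2.9) has a unique maximal solution $v$, defined on
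an interval $[0,\tau^*)$ with $\tau^*>0$. If $\tau^*<\infty$, then
$\|v(t)\|_\eta\to\infty$ as $t\uparrow\tau^*$. Suppose that $v_0^n\to v_0$ in $\cC^\eta$
and $f^n\to f$ in every $\mathcal X_T$. Then for every $T<\tau^*$ the corresponding
solutions $v^n$ exist on $[0,T]$ for large $n$, and
$\sup_{t\le T}\|v^n(t)-v(t)\|_\eta\to0$.}

\pf Let $T\le1$. Split the right-hand side of (2.9) into the three terms $N$ below. By
(2.1) and $\|v^2\|_\beta\lesssim\|v\|_0\|v\|_\beta$, each satisfies
$\|N(s)\|_\alpha\le\varphi(s)s^{-\theta}$, where $\|\varphi\|_{L^r}$ is bounded in terms
of $\|f\|_{\mathcal X_T}$ and $|||v|||_T$:
\[
\begin{array}{c|ccc}
N&\alpha&\theta&r\\ \hline
f_0+f_1v+\nabla\cdot(f_3v)&-1-\kappa&(\beta-\eta)/2&p\\
f_2v^2&-\frac12-\kappa&\beta/2-\eta&p\\
f_4(v-f_5)^3&0&-3\eta/2&\infty
\end{array}
\]
In each row $(\beta-\alpha)/2<1-1/r$ and
$\sigma:=1-1/r-\theta-(\eta-\alpha)_+/2>0$. Indeed, in the three rows $\sigma$ is at
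least $0.19$, $0.02$ and $1+3\eta/2$. For $\gamma\in\{\eta,0,\beta\}$, (2.1) and
H\"older's inequality therefore give
\[
\Big\|\int_0^te^{(t-s)\Delta}N(s)\,ds\Big\|_\gamma
\lesssim\|\varphi\|_{L^r}\,t^{1-1/r-\theta-(\gamma-\alpha)_+/2}
\le\|\varphi\|_{L^r}\,T^\sigma t^{-(\gamma-\eta)/2}.
\]
Each $N$ is a polynomial in $(f,v)$. On bounded sets, differences thus obey the same
bound with an extra factor $\|f-\bar f\|_{\mathcal X_T}+|||v-\bar v|||_T$. Moreover
$|||e^{t\Delta}v_0|||_T\lesssim\|v_0\|_\eta$. Hence the Duhamel map is a contraction on
a ball, for a time that depends only on upper bounds for $\|v_0\|_\eta$ and
$\|f\|_{\mathcal X_1}$, and its fixed point is locally Lipschitz in $(v_0,f)$.
Restarting the equation gives the maximal solution and the blow-up criterion. If
$T<\tau^*$, then $v$ is bounded in $\cC^\eta$ on $[0,T]$, so finitely many steps of one
fixed length cover $[0,T]$. This proves the last claim. \fin

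\section{Renormalisation procedure and main result}

\subsection{Renormalised fields}

We normalise $\int\rho_1=\int\rho_2=1$. We allow $\vt=0$, with $\Pi_0$ the identity, so
that $\xi_{\eps,0}=\xi_\eps$. Fix a sequence $(\eps_n,\vt_n)\to0$ with $\eps_n>0$ and
$\vt_n\ge0$. All objects below depend on $n$, which we often omit, and constants in
$\lesssim$ do not depend on $n$.

Let $B=\Pi_\vt(\rho_{1,\eps}*\cdot)$ act in time, and let
$A=B\otimes(\rho_{2,\eps}*\cdot)$, so that $\xi_{\eps,\vt}=A\xi$. Since $\Pi_\vt$ is an
orthogonal projection tending strongly to the identity, the operators $B^*$ on
$L^2(\R)$ and $A^*$ on $H$ are uniformly bounded and tend strongly to the identity.
For fixed $n$, the operator $A^*$ also maps $L^1$ into $H$. Put
\[
h_z=A^*P_z,\qquad X(z)=\xi(h_z),\qquad\Gamma(z,z')=\langle h_z,h_{z'}\rangle .
\]
Then $(\cL+\nu)X=\xi_{\eps,\vt}$, and $\Gamma$ is the covariance of $X$.

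\stm{Lemma 3.1} {\it (i) Uniformly in $\nu\ge1$,
$\|h^n_z(\cdot,y)\|_{L^2(\R)}\lesssim|x-y|^{-2}$. If $z_n\to z$ and $y\neq x$, then
$h^n_{z_n}(\cdot,y)\to P_z(\cdot,y)$ in $L^2(\R)$.

(ii) Uniformly in $\nu\ge1$,
$|\langle h^n_z,h^{n'}_{z'}\rangle|\lesssim|x-x'|^{-1}$. If $x\ne x'$, this scalar
product tends to $\langle P_z,P_{z'}\rangle$ as $n,n'\to\infty$.}

\pf We have $h_z(\cdot,y)=B^*\int\rho_{2,\eps}(u)P(t-\cdot,x-y-u)\,du$. The bound in (i)
follows from (2.3) and $|\rho_{2,\eps}|*|\cdot|^{-2}\lesssim|\cdot|^{-2}$. The
convergence holds because $z\mapsto P_z(\cdot,y)\in L^2(\R)$ is continuous on
$\{x\ne y\}$. Part (ii) follows from (i) by the Cauchy--Schwarz inequality in time,
(2.5) and dominated convergence in $y$. \fin

The law of $X$ is invariant under spatial translations, so the counterterms
\[
a(t)=\Gamma(z,z),\qquad b(t)=2\int P(z'-z)\,\Gamma(z,z')^2\,dz' \tag{3.1}
\]
depend only on $t$. They are continuous and $\vt$-periodic, and constant if $\vt=0$.
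The Wick powers $W_j(z)=\delta^j(h_z^{\otimes j})$ are $W_1=X$, $W_2=X^2-a$ and
$W_3=X^3-3aX$. For a random variable $F$ we write
\[
F\diamond W_j(z)=\delta^j(Fh_z^{\otimes j}).
\]
The transform is given by
\[
k(z)=-3\int P(z'-z)W_2(z')\,dz',\qquad m(t)=\E k(z)^2,\qquad g=e^{k-m/2}. \tag{3.2}
\]
Thus $k$ solves the backward equation $(\partial_t+\Delta-\nu)k=3W_2$. It depends on the
future of the noise, which is harmless because we solve the equation pathwise.

We now choose $\nu$. Put $G_\nu=\int P\,dt$. By Lemma 3.1,
\[
m(t)\lesssim\iint G_\nu(x_1)G_\nu(x_2)|x_1-x_2|^{-2}\,dx_1dx_2 .
\]
By (2.3) and dominated convergence the right-hand side tends to $0$ as $\nu\to\infty$.
Fix $\nu$ so that $m(t)^{1/2}\le(8ep)^{-1}$ for all $\eps,\vt,t$. Hypercontractivity and
$i^i\le e^i\,i!$ then give
\[
\E e^{4p|k(z)|}\le\sum_{i\ge0}\big(4ep\,m(t)^{1/2}\big)^i\le2. \tag{3.3}
\]
Every $D^ig$ is $g$ times a polynomial in $Dk$ and $D^2k$, so $g(z)\in\D^{l,3p}$ for
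all $l$. Define
\begin{align*}
Y(z',z)&=D_{h_z}k(z')=-6\int P(z''-z')\Gamma(z,z'')X(z'')\,dz'',
&Y(z)&=Y(z,z),\\
\Theta(z)&=\int P(z-z')\,g(z')\diamond W_3(z')\,dz',
&Q&=|\nabla k|^2-\E|\nabla k|^2,\\
R&=3(Yg)\diamond W_2+3(Y^2g)\diamond X+Y^3g .
\end{align*}
For fixed $n$ these fields and their spatial derivatives are continuous, with second
moments bounded uniformly in $z$, and $k$, $m$, $g$ are $C^1$ in time. The computations
in this section are therefore classical.

\stm{Lemma 3.2} {\it We have}
\begin{gather*}
(\partial_t+\Delta)g=\big(3W_2+9b+Q+\nu(k-m)\big)g, \tag{3.4}\\
g\,(W_3+9bX)=g\diamond W_3+R. \tag{3.5}
\end{gather*}

\pf We have $\E[kW_2]=-3b$ by (3.1), and $\E[k\Delta k]=-\E|\nabla k|^2$ by translation
invariance. Hence
\[
\tfrac12m'=\E\big[k\,(3W_2-\Delta k+\nu k)\big]=-9b+\E|\nabla k|^2+\nu m.
\]
Insert this into $g^{-1}(\partial_t+\Delta)g=3W_2+\nu k+|\nabla k|^2-\frac12m'$ to get
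(3.4).

For (3.5), fix $z$ and put $h=h_z$. Then $D_hk(z)=Y(z)$ and $D_hY(z)=-3b$, so
\[
D_hg=Yg,\qquad D_h^2g=(Y^2-3b)g,\qquad D_h^3g=(Y^3-9bY)g .
\]
By (2.7), $gW_3=g\diamond W_3+R-9b\,(g\diamond X+Yg)$ and $gX=g\diamond X+Yg$. \fin

The next two results are proved in Section 4 and in the Appendix.

\stm{Theorem 3.3} {\it For every $T$, the following fields converge in probability as
$n\to\infty$, in the spaces indicated:
\[
\begin{array}{ll}
X\ \text{ in }C_T\cC^\alpha\text{ for all }\alpha<-\frac12,\qquad
&k,\ m,\ g,\ g^{-1}\ \text{ in }C_T\cC^{1-\kappa},\\[2pt]
\Theta\ \text{ in }C_T\cC^{1/2-\kappa},
&X\Theta,\ X\Theta^2\ \text{ in }L^p_T\cC^{-1/2-\kappa},\\[2pt]
Q\ \text{ in }L^p_T\cC^{-\kappa},
&R\ \text{ in }L^p_T\cC^{-1-\kappa}.
\end{array}
\]
The limits do not depend on the sequence $(\eps_n,\vt_n)$.}

\stm{Lemma 3.4} {\it (i) $\inf_t(3a-9b)(t)\to\infty$ as $\eps,\vt\to0$.

(ii) For $\vt=0$, the difference $C_\eps-(3a-9b)$ stays bounded as $\eps\to0$.}

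\subsection{Renormalised solutions}

For $c\in\R$ put $V=Q+\nu(k-m)+c$ and
\[
\begin{aligned}
f_0&=-R-\nu\Theta+(\nu+c)gX-V\Theta+2\nabla\cdot(\Theta\nabla k)-3g^{-1}X\Theta^2,\\
f_1&=V+6g^{-1}X\Theta,\qquad f_2=-3g^{-1}X,\qquad f_3=-2\nabla k,\qquad
f_4=-g^{-2},\qquad f_5=\Theta,\\
v_0&=g(0)\big(u_0-X(0)\big)+\Theta(0).
\end{aligned}\tag{3.6}
\]

\stm{Proposition 3.5} {\it A function $\Psi$ solves (1.4) with
$C^{(\eps,\vt)}=3a-9b+c$ if and only if $v=g(\Psi-X)+\Theta$ solves (2.9) with the data
(3.6).}

\pf Note that (1.4) is itself of the form (2.9). For fixed $n$ the change of variables
is invertible, smooth in $x$, and preserves finiteness of $|||\cdot|||_T$. The function
$w=\Psi-X$ satisfies
\[
\cL w=-(W_3+9bX)-(3W_2+9b)w-3Xw^2-w^3+(\nu+c)X+cw .
\]
Put $y=gw$. By (1.5) and (3.4) the potential $3W_2+9b$ cancels, and (3.5) gives
\[
\cL y=-g\diamond W_3-R+(\nu+c)gX+Vy-2\nabla\cdot(y\nabla k)-3g^{-1}Xy^2-g^{-2}y^3 .
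\]
Add $\cL\Theta=g\diamond W_3-\nu\Theta$ and substitute $y=v-\Theta$ to obtain (2.9).
Every step is reversible. \fin

\subsection{Proof of the main result}

Let $c_n\to c$, and let $\Psi_n$ solve (1.4) with parameters $(\eps_n,\vt_n)$ and
counterterm $3a-9b+c_n$. Regard $X\Theta$ and $X\Theta^2$ as single fields. Then every
product in (3.6) is continuous by (2.1) in the spaces of Theorem 3.3. So $(v_0,f)$
converges in probability in $\cC^\eta\times\mathcal X_T$ for every $T$, and the limit
depends only on $c$.

Let $v$, on $[0,\tau^*)$, solve (2.9) with the limiting data. With the limiting fields
$X,g,\Theta$, put
\[
\Psi^c=X+g^{-1}(v-\Theta).
\]
Multiplication by $g^{\pm1}$ is bounded on $\cC^\eta$. By Proposition 2.1,
$\|\Psi^c(t)\|_\eta\to\infty$ as $t\uparrow\tau^*$ if $\tau^*<\infty$. Pass to a
subsequence along which the fields converge almost surely. Propositions 2.1 and 3.5 then
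show that, almost surely,
\[
\sup_{t\le T}\|\Psi_n(t)-\Psi^c(t)\|_\eta\to0\qquad\text{for all }T<\tau^*. \tag{3.7}
\]

\medskip\noindent{\it Proof of Theorem 1.1}\quad
First take $\vt_n=0$. By Lemma 3.4(ii) we can choose $\eps_n\to0$ so that
$c_n:=C_{\eps_n}-(3a-9b)$ converges to some $c$. Then $\Psi_n=\Phi_{\eps_n}$. Comparing
(3.7) with (1.2) gives $\Psi^c=\Phi$ on $[0,\tau_L]\cap[0,\tau^*)$. Now $\Phi$ is bounded
in $\cC^\eta$ on $[0,\tau_L]$, whereas $\Psi^c$ blows up at $\tau^*$ if $\tau^*$ is
finite. Hence $\tau_L<\tau^*$ almost surely.

With this $c$, set $C^{(\eps,\vt)}=3a-9b+c$. These functions diverge by Lemma 3.4(i). By
(3.7), every sequence $(\eps_n,\vt_n)\to0$ has a subsequence along which
$\sup_{t\le\tau_L}\|\Phi_{\eps_n,\vt_n}(t)-\Phi(t)\|_\eta\to0$ almost surely. This is
the asserted convergence in probability. \fin

\section{Convergence of the renormalised fields}

One piece of notation lets us prove bounds and convergence together. For $r>2$, we write
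\[
F=\cO_r(\lambda)
\]
if, for every $l$, the sequence $F_n$ converges in $\D^{l,r}$ and
$\sup_n\|F_n\|_{l,r}\lesssim\lambda$. The implied constant may depend on $l$ and $r$,
but not on the points or test functions that occur in $F$. By H\"older's inequality,
$\cO_r(\lambda)\,\cO_s(\lambda')=\cO_q(\lambda\lambda')$ when $1/q=1/r+1/s$.

\stm{Lemma 4.1} {\it Let $\mu$ be Lebesgue measure on $\R\times\T^3$ or on a slice
$\{t\}\times\T^3$. Suppose that $F(z)=\cO_r(\psi(z))$ for $\mu$-almost every $z$, where
$0\le\psi\in L^1(\mu)$. Let $\bar\psi(x)$ denote $\int\psi(t,x)\,dt$ in the first case
and $\psi(t,x)$ in the second. Then
\[
\int F(z)\diamond W_j(z)\,\mu(dz)=\cO_r(\lambda)
\]
in each of the following situations, provided that $\lambda<\infty$:
\begin{enumerate}
\item[(a)] $j\in\{1,2,3\}$, $\mu$ is space-time Lebesgue measure, and
$\lambda=\|\psi\|_{L^q(\R\times\T^3)}$ with $\frac{10}{10-j}<q\le2$;
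\item[(b)] $j\in\{1,2\}$ and $\lambda=\|\bar\psi\|_{L^q(\T^3)}$ with $q>\frac6{6-j}$.
\end{enumerate}}

\pf Put $[\psi]^2=\iint\psi(z)\psi(z')\,\omega_1(z-z')^j\,\mu(dz)\mu(dz')$. Young's
inequality gives $[\psi]\lesssim\lambda$. In case (a) we use
$\omega_1^j\in L^s(\R\times\T^3)$ for $s<5/j$, and in case (b) we use
$\omega_1^j\le|x|^{-j}\in L^s(\T^3)$ for $s<3/j$.

Let $u_n=\int F_n(z)P_z^{\otimes j}\,\mu(dz)$. For every $i$,
\[
\|D^iu_n\|^2=\iint\big\langle D^iF_n(z),D^iF_n(z')\big\rangle\,
\langle P_z,P_{z'}\rangle^j\,\mu(dz)\mu(dz').
\]
(Since $P_z\notin H$, one first replaces $P$ by $P\wedge N$ and then lets
$N\to\infty$.) By (2.2) and Minkowski's inequality in $L^{r/2}(\Omega)$,
\[
\|u_n\|_{l,r}\lesssim\big[\,\|F_n(\cdot)\|_{l,r}\,\big]\lesssim[\psi].
\]
The same estimate for $F_n-F_{n'}$, with dominated convergence, shows that $u_n$
converges in $\D^{l,r}(H^{\otimes j})$. Since $h_z=A_n^*P_z$, the integral in the
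statement equals
\[
\delta^j\big((A_n^*)^{\otimes j}u_n\big).
\]
The operators $(A_n^*)^{\otimes j}$ are uniformly bounded and strongly convergent on
$H^{\otimes j}$, and hence on $\D^{l,r}(H^{\otimes j})$. Now apply (2.6). \fin

\stm{Lemma 4.2} {\it (i) Let $0<\gamma\le1$. Suppose that $F(z)=\cO_r(1)$ and
$F(z)-F(\bar z)=\cO_r(\|z-\bar z\|^\gamma)$ for $\|z-\bar z\|\le1$. Then $F$ converges
in probability in $C_T\cC^\alpha$ for $0<\alpha<\gamma-5/r$.

(ii) Suppose that $\langle F(t),\phi\rangle=\cO_p(\|\phi\|_{L^q})$ for smooth $\phi$ on
$\T^3$. Then $F$ converges in probability in $L^p_T\cC^\alpha$ for
$\alpha<-3(1-1/q)-3/p$.}

\pf (i) By Kolmogorov's criterion, $F_n$ is tight in the parabolic H\"older spaces of
exponent below $\gamma-5/r$. It also converges in probability at each point.

(ii) The kernel of the Littlewood--Paley block $\Delta_i$ has $L^q$ norm
$\lesssim2^{3i(1-1/q)}$. For $s<-3(1-1/q)$, dominated convergence gives
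\[
\E\int_0^T\|F_n-F_{n'}\|^p_{B^s_{p,p}}\,dt
=\sum_i2^{isp}\int_0^T\!\!\int\E|\Delta_i(F_n-F_{n'})|^p\,dx\,dt\to0 .
\]
Finally, $B^s_{p,p}$ embeds in $\cC^{s-3/p}$. \fin

\noindent{\it Proof of Theorem 3.3}\quad
Any two sequences $(\eps_n,\vt_n)$ can be interlaced, so it suffices to prove
convergence. Note that $5/p<\kappa$.

\smallskip\noindent{\it The field $X$.}
Put $\tilde P_z=(1-\Delta)^{-1/2}P_z\in H$. Then
$(1-\Delta)^{-1/2}X(z)=\xi(A^*\tilde P_z)$, and by Parseval's identity
\[
\|\tilde P_z-\tilde P_{\bar z}\|_H^2\lesssim\sum_{\ell\in\mathbb Z^3}(1+|\ell|)^{-4}
\min\big(1,(1+|\ell|)^2\|z-\bar z\|^2\big)\lesssim\|z-\bar z\| .
\]
So Lemma 4.2(i) applies to $(1-\Delta)^{-1/2}X$ with $\gamma=\frac12$ and every $r$.

\smallskip\noindent{\it The fields $k,m,g,Y$.}
For $j\in\{2,3\}$ and $0\le\gamma<2-j/2$ we have
\[
\omega_{3+\gamma}\in L^q\quad\text{for some }q\in\big(\tfrac{10}{10-j},2\big]. \tag{4.1}
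\]
Apply Lemma 4.1(a) with $j=2$ to (3.2), using (2.2) and (2.4). For all $r$ and all
$\gamma<1$ this gives $k(z)=\cO_r(1)$ and
$k(z)-k(\bar z)=\cO_r(\|z-\bar z\|^\gamma)$. In particular $m$ converges pointwise and
is equicontinuous. Lemma 4.2(i) now gives the claim for $k$ and $m$, and hence for
$g^{\pm1}$. By (3.3) and uniform integrability, $g(z)=\cO_{3p}(1)$.

To the integral defining $Y(z',z)$ apply Lemma 4.1(b) with $j=1$. By Lemma 3.1 and
(2.3) we may take $\bar\psi(x'')\lesssim|x''-x'|^{-1}|x''-x|^{-1}$, which is bounded in
$L^{4/3}$ uniformly in $x,x'$. So $Y(z',z)=\cO_r(1)$ for all $r$, and
\[
Y(z',z)^i\,g(z')=\cO_{2p}(1),\qquad 0\le i\le3. \tag{4.2}
\]

\smallskip\noindent{\it The fields $\Theta$ and $R$.}
Lemma 4.1(a) with $j=3$, together with (2.2), (2.4), (4.1) and (4.2), gives
\[
\Theta(z)=\cO_{2p}(1),\qquad
\Theta(z)-\Theta(\bar z)=\cO_{2p}(\|z-\bar z\|^\gamma)\quad(\gamma<\tfrac12).
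\]
Lemma 4.1(b) on a slice and (4.2) give
$\langle R(t),\phi\rangle=\cO_{2p}(\|\phi\|_{L^q})$ for every $q>\frac32$; for the term
$Y^3g$ Minkowski's inequality suffices. Both claims follow from Lemma 4.2.

\smallskip\noindent{\it The fields $X\Theta$ and $X\Theta^2$.}
Put $S(z)=D_{h_z}\Theta(z)$. By (2.7),
\[
X\Theta=\Theta\diamond X+S,\qquad X\Theta^2=\Theta^2\diamond X+2\Theta S .
\]
Both $\Theta(z)$ and $\Theta(z)^2$ are $\cO_p(1)$. By Lemma 4.1(b) with $j=1$ and
Lemma 4.2(ii), with $q$ slightly above $\frac65$, the fields $\Theta\diamond X$ and
$\Theta^2\diamond X$ converge in $L^p_T\cC^{-1/2-\kappa}$. In view of (2.1), it remains
to prove that $S$ converges in $L^p_T\cC^{-\kappa}$. By (2.8),
\[
S(z)=\int P(z-z')\big(Y(z',z)g(z')\big)\diamond W_3(z')\,dz'
+3\int P(z-z')\Gamma(z,z')\,g(z')\diamond W_2(z')\,dz' .
\]
The first term is $\cO_{2p}(1)$ by Lemma 4.1(a) and (4.2). Tested against $\phi(x)$, the
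second term becomes $\int F(z')\diamond W_2(z')\,dz'$ with
\[
F(z')=3g(z')\int\phi(x)P(z-z')\Gamma(z,z')\,dx=\cO_{2p}(\psi(z')),\qquad
\psi(z')=\int|\phi(x)|\frac{P(z-z')}{|x-x'|}\,dx,
\]
by Lemma 3.1. By (2.3), $\bar\psi\lesssim|\phi|*|\cdot|^{-2}$. For any $q>1$, Young's
inequality therefore gives $\|\bar\psi\|_{L^{q_1}}\lesssim\|\phi\|_{L^q}$ for some
$q_1>\frac32$. By Lemma 4.1(b), $\langle S(t),\phi\rangle=\cO_{2p}(\|\phi\|_{L^q})$ for
every $q>1$, and Lemma 4.2(ii) applies.

\smallskip\noindent{\it The field $Q$.}
We have $\nabla k(z)=3\int\nabla P(z'-z)W_2(z')\,dz'$. So $\E[Q_n(z)Q_{n'}(z')]$ is the
integral over $z_1,\dots,z_4$ of
\[
81\,\big(\nabla P(z_1-z)\cdot\nabla P(z_2-z)\big)
\big(\nabla P(z_3-z')\cdot\nabla P(z_4-z')\big)
\]
against the covariance of $W^n_2(z_1)W^n_2(z_2)$ and $W^{n'}_2(z_3)W^{n'}_2(z_4)$. Let
$\Gamma_{ij}$ be the covariance of the Gaussian variables at $z_i$ and $z_j$. By Wick's
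theorem the covariance above equals
\[
4\Gamma_{13}^2\Gamma_{24}^2+4\Gamma_{14}^2\Gamma_{23}^2
+16\,\Gamma_{13}\Gamma_{24}\Gamma_{14}\Gamma_{23}
+16\,\Gamma_{12}\Gamma_{34}\,(\Gamma_{13}\Gamma_{24}+\Gamma_{14}\Gamma_{23}).
\]
Put $d_{ij}=|x_i-x_j|^{-1}$. By Lemma 3.1 and $2uv\le u^2+v^2$, this expression is
bounded by a multiple of the sum of
\[
d_{13}^2\,d_{24}^2+d_{13}^2\,d_{12}\,d_{34}
\]
and its images under $1\leftrightarrow2$ and $3\leftrightarrow4$. The time integrals
turn each $|\nabla P|$ into $|\cdot|^{-2}$, by (2.3). For small $\delta>0$, (2.5) gives
$|\cdot|^{-2}*|\cdot|^{-1}\lesssim|\cdot|^{-\delta}$. The two terms therefore contribute
at most
\[
\big(|\cdot|^{-2}*|\cdot|^{-2}*|\cdot|^{-2}\big)^2(x-x')\qquad\text{and}\qquad
\big(|\cdot|^{-2-\delta}*|\cdot|^{-2}*|\cdot|^{-2-\delta}\big)(x-x'),
\]
where for the second we integrated over $x_2$ and $x_4$ first. By (2.5) both are
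$\lesssim|x-x'|^{-2\delta}$. Hence
$\E\langle Q_n(t),\phi\rangle^2\lesssim\|\phi\|_{L^q}^2$ for every $q>1$.

By Lemma 3.1 and dominated convergence,
$\E[\langle Q_n(t),\phi\rangle\langle Q_{n'}(t),\phi\rangle]$ has a limit as
$n,n'\to\infty$. So $\langle Q_n(t),\phi\rangle$ is Cauchy in $L^2(\Omega)$. By
hypercontractivity it is $\cO_p(\|\phi\|_{L^q})$, and Lemma 4.2(ii) finishes the proof.
\fin

\section*{Appendix. Proof of Lemma 3.4}

(i) Put $\chi(y)=\|h_z(\cdot,y)\|_{L^2(\R)}$, so that $a(t)=\|\chi\|_{L^2}^2$. If
$t_n\to0$, Lemma 3.1(i) and Fatou's lemma give
$\liminf a_n(t_n)\ge\int P^2\,dz=\infty$. Since $a$ is $\vt$-periodic,
$\inf_ta(t)\to\infty$.

Lemma 3.1(i) also gives $\|\chi\|_{L^1}\lesssim1$ and
$|\Gamma(z,z')|\lesssim(\chi*|\cdot|^{-2})(x')$. We use (2.3), then
$|\cdot|^{-1}\in L^2$, then Young's inequality with $|\cdot|^{-2}\in L^{28/19}$, and
finally interpolation:
\[
0\le b(t)\lesssim\int\frac{(\chi*|\cdot|^{-2})(x')^2}{|x-x'|}\,dx'
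\lesssim\big\|\chi*|\cdot|^{-2}\big\|_{L^4}^2\lesssim\|\chi\|_{L^{7/4}}^2
\le\|\chi\|_{L^1}^{2/7}\|\chi\|_{L^2}^{12/7}\lesssim a(t)^{6/7}.
\]
This proves (i).

(ii) Write $\check F(z)=F(-z)$. For $\vt=0$ we have
$\Gamma(z,z')=\Gamma_\eps(z-z')$, and
\[
\Gamma_\eps=\rho_\eps*\check\rho_\eps*P*\check P,\qquad
\Lambda_\eps=\rho_\eps*\check\rho_\eps*K*\check K .
\]
Since $|1-e^{-\nu t}|\lesssim t$ for $t\ge0$, we have $|K-P|\lesssim\omega_1\in L^4$.
Also $K,P\in L^{4/3}$. Hence
\[
K*\check K-P*\check P=(K-P)*\check K+P*(\check K-\check P)
\]
is bounded, and $|\Lambda_\eps-\Gamma_\eps|\lesssim1$. In particular
$\Lambda_\eps(0)-a=O(1)$. By Lemma 3.1, $|\Gamma_\eps|+|\Lambda_\eps|\lesssim|x|^{-1}$,
so
\[
\Big|\int K\Lambda_\eps^2\,dz-\frac b2\Big|
\le\int|K-P|\Lambda_\eps^2\,dz+\int P\,|\Lambda_\eps^2-\Gamma_\eps^2|\,dz
\lesssim\int\big(\omega_1|x|^{-2}+P\,|x|^{-1}\big)\,dz<\infty .
\]
Together with (1.3) this proves (ii). \fin

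\end{document}
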